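# Final motions of the point-mass $N$-body problem with angular-momentum preserving dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazarotto and Ragazzo proposed a radial friction between gravitating point masses, decaying as the power $d$ of the distance. For $d=3$ they described the two-body and planar homographic motions. Here we treat all motions, for any number of bodies in space. No solution has a singularity in forward time when $d\ge3$, and this threshold is sharp. For $d=3$, every solution either collapses in infinite time, with energy tending to $-\infty$, or splits into receding clusters that are single bodies or approach relative equilibria. If the masses have finitely many planar central configurations, then outside a set of measure zero these clusters are single bodies and circular binaries. Collapse occurs on an open set of three-body motions with nonzero angular momentum.

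**Keywords:** Celestial mechanics, $N$-body problem, Tidal dissipation, Final motions

## 1 Introduction

The long-term behavior of $N$ gravitating point masses is very rich when energy is conserved. Solutions may end in finite time, even without a collision (Xia, 1992), and the subsystems into which a global solution separates need not settle down (Marchal and Saari, 1976). Tides are expected to simplify this picture, because they lower the energy while keeping the angular momentum fixed.

This expectation rests on two results. At fixed angular momentum, the critical points of the energy are the relative equilibria (Smale, 1970), and for three or more bodies none of them is a local minimum (Moeckel, 1990, 2017). A dissipative system should therefore either collapse or break up into single bodies and circular pairs (see Scheeres, 2012). This reasoning is not a proof. The phase space is not compact, and a group of bodies can regain energy and angular momentum from the others.

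Lazarotto and Ragazzo (2026) introduced a model in which the question can be posed precisely. Their friction acts along the line joining two bodies and decays as the power $d$ of their distance. They showed that for $d=3$ the planar homographic motions persist and obey the equations of the dissipative Kepler problem, whose phase portrait they described. This determines the fate of a family of solutions which, for $N\ge3$, has measure zero.

Haus and Bambusi (2012) studied one elastic satellite with internal friction. Using LaSalle's principle, they showed that it hits the planet, has an unbounded orbit, or approaches the non-dissipating motions. With many bodies, the main difficulty lies in the unbounded motions, to which that principle does not apply.

Ai (2012) considered a different angular-momentum preserving friction in the Kepler and restricted three-body problems. Diacu (1999) and Margheri and Misquero (2020) studied two bodies under drags that do not preserve angular momentum.

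Carrillo, Choi, Mucha and Peszek (2017) found the exponent at which singular damping prevents collisions in the Cucker–Smale model. Our existence result is of the same kind. In their model, however, there is no singular attraction, and the whole relative velocity is damped.

We extend the description of Lazarotto and Ragazzo from homographic motions to all motions, with arbitrary masses and friction coefficients. The main new estimate shows that the friction between a rotating cluster and distant bodies controls the energy that those bodies can feed into it. To our knowledge, no classification of this kind was available for $N\ge3$.

Section 2 presents the model, proves global existence and states the classification. Section 3 treats the instability of relative equilibria. Sections 4 and 5 prove the classification, and Section 6 exhibits an open set of collapsing triples.

## 2 Model

We take $G=1$ and fix the center of mass at the origin. For positions $q_i\in\mathbb R^3$, let $r_{ij}=|q_i-q_j|$ and $n_{ij}=(q_i-q_j)/r_{ij}$. The equations of motion are

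$$
m_i\ddot q_i=\sum_{j\ne i}F_{ij},\qquad F_{ij}=-m_im_j\left(\frac1{r_{ij}^2}+\alpha_{ij}\frac{\dot r_{ij}}{r_{ij}^d}\right)n_{ij},\tag{1}
$$

with $\alpha_{ij}=\alpha_{ji}>0$. Lazarotto and Ragazzo analyze the case $\alpha_{ij}=\alpha$. We write

$$
T=\frac12\sum_i m_i|\dot q_i|^2,\qquad W=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad E=T-W.
$$

The letters $C$ and $c$ denote positive constants independent of time.

### 2.1 Energy dissipation

The angular momentum $L$ is conserved, while

$$
\dot E=-\sum_{i<j}\alpha_{ij}m_im_j\frac{\dot r_{ij}^2}{r_{ij}^d}.\tag{2}
$$

The energy does not control close approaches, but $T+W=E+2W$ does. Its derivative is

$$
\frac{d}{dt}(T+W)=\sum_{i<j}m_im_j\left(-\alpha_{ij}\frac{\dot r_{ij}^2}{r_{ij}^d}-2\frac{\dot r_{ij}}{r_{ij}^2}\right).
$$

By completing the square, each bracket is at most $r_{ij}^{d-4}/\alpha_{ij}$. For $d\ge3$ and $r_{ij}\le1$, this is at most $1/(\alpha_{ij}r_{ij})$. For $r_{ij}\ge1$, the bracket is at most $2|\dot r_{ij}|\le C(1+T)$. Hence the derivative is at most $C(1+T+W)$. On finite time intervals the velocities are therefore bounded and the distances are bounded below, so the solution continues.

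For $d<3$, take two bodies on a line, so that $\ddot r=-M(r^{-2}+\alpha\dot r r^{-d})$ with $M$ the total mass. Let $\beta=\max(d-2,\frac12)<1$ and $0<\varepsilon<1/\alpha$. Where $\dot r=-\varepsilon r^\beta$ and $r\le1$,

$$
\frac d{dt}(\dot r+\varepsilon r^\beta)\le-M(1-\alpha\varepsilon)r^{-2}<0.
$$

Thus the conditions $r\le 1$, $\dot r<-\varepsilon r^\beta$ persist, and they bring $r$ to zero in finite time. We have proved the following.

**Theorem 1.** *If $d\ge3$, every solution of (1) exists for all $t\ge0$. If $d<3$, collisions in finite time occur already for $N=2$.*

For $d=3$, the same computation gives $r_{ij}(t)\ge c\,e^{-t/\min\alpha_{kl}}$. In particular, the collision orbits described by Lazarotto and Ragazzo take infinite time to reach the origin.

### 2.2 The special case $d=3$

From now on $d=3$. The *internal state* of a set $A$ of bodies consists of their positions and velocities relative to their center of mass $c_A$. Its energy, computed as if $A$ were isolated, is denoted by $h_A$.

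**Theorem 2.** *For any $N$, any masses and any $\alpha_{ij}>0$, every solution of (1) is of exactly one of two types.*

*(I) Collapse: $E\to-\infty$, and hence $\min r_{ij}\to0$, as $t\to\infty$.*

*(II) Splitting: $E$ has a finite limit, and the bodies are partitioned into one or more clusters such that*

- *$r_{ij}\to\infty$ whenever $i$ and $j$ belong to different clusters;*
- *the velocity $\dot c_A$ of each cluster converges;*
- *the internal state of each cluster with at least two bodies approaches the compact set of its relative equilibria of one fixed negative energy.*

In particular, a cluster of two bodies circularizes at a definite radius. Larger clusters occur, as the homographic solutions show, but the next result shows that they are exceptional. A *null set* is a set of initial conditions of Lebesgue measure zero, in the planar or the spatial problem.

**Theorem 3.** *The solutions of type (II) in which all distances within clusters converge, and some cluster has at least three bodies, form a null set.*

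The distances within a cluster can fail to converge only if there is a continuum of central configurations. This is excluded by the following condition.

**(F)** Each subfamily of the masses has finitely many planar central configurations up to similarity.

**Corollary.** *Under (F), almost every solution either collapses or splits into single bodies and circular binaries. In the planar problem, (F) is needed only for proper subfamilies. Moreover, for all $N\ge3$ and all masses, the bounded planar solutions that do not collapse form a null set.*

Condition (F) holds for up to four bodies (Hampton and Moeckel, 2006). The first assertion is therefore unconditional for $N\le4$ in space and $N\le5$ in the plane. Albouy and Kaloshin (2012) proved finiteness for five bodies with generic masses.

Recent preprints establish finiteness for all masses with five bodies (Tomar, 2026; Chen and Tong, 2026; Liu and Liu, 2026) and six bodies (arXiv:2612.44272), and for generic masses with any number of bodies (arXiv:2612.21783). Granting these, the assertion holds for all masses when $N\le6$ in space or $N\le7$ in the plane, and for generic masses for every $N$. Our proofs do not use these preprints.

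## 3 Central configurations

We need three classical facts, all discussed in Moeckel (2015).

**(C1)** A solution of Newton's equations in $\mathbb R^3$ with at least two bodies and constant mutual distances is a relative equilibrium. That is, it is a planar central configuration rotating in its plane about the center of mass, with constant angular velocity $\omega\ne0$ (Albouy and Chenciner, 1998). By analyticity, constancy on an interval suffices.

**(C2)** For fixed masses, normalized central configurations stay away from collisions (Shub, 1971). Hence there is $\Lambda$ such that $\max r_{ij}\le\Lambda\min r_{ij}$ in every relative equilibrium of every subfamily of our masses.

**(C3)** Collinear central configurations are nondegenerate in the plane, modulo rotation and scaling (Conley; see Pacella, 1987).

A relative equilibrium has energy $h=-W/2<0$. With $\mu=\sum_{i<j}m_im_j$, fact (C2) gives

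$$
\max r_{ij}\le\frac{\Lambda\mu}{2|h|}.\tag{3}
$$

The relative equilibria of a given energy thus form a compact set.

### 3.1 Linear instability

Relative equilibria also solve (1). We show that for three or more bodies, the linearization in the rotating frame has an eigenvalue with positive real part. The mechanism is that of Thomson, Tait and Chetaev (see Krechetnikov and Marsden, 2007). A proof is needed because the damping is partial and the configuration may be degenerate.

Planar variations form an invariant subspace, so it suffices to consider them. Let $a$ be the configuration and $J$ the rotation by $\pi/2$. We use the mass inner product on variations $x$ with zero center of mass, and write $x_{ij}=x_i-x_j$. The linearized equation is

$$
\ddot x+(2\omega J+B)\dot x=Sx,\tag{4}
$$

where $B$ and $S$ are symmetric and

$$
\langle Bx,x\rangle=\sum_{i<j}\alpha_{ij}m_im_j\frac{(n_{ij}\cdot x_{ij})^2}{r_{ij}^3},
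$$

$$
\langle Sx,x\rangle=\omega^2\|x\|^2+\sum_{i<j}m_im_j\frac{3(n_{ij}\cdot x_{ij})^2-|x_{ij}|^2}{r_{ij}^3}.
$$

Homogeneity and rotational symmetry give $Sa=3\omega^2a$ and $SJa=BJa=0$.

If $a$ is not collinear, its mutual distances determine it infinitesimally up to rotation, so $\ker B=\mathbb RJa$. If $a$ is collinear, $\ker B$ consists of the variations perpendicular to its line, and $\ker S=\mathbb RJa$ by (C3). In both cases

$$
S(\ker B)\subset\ker B,\qquad J(\ker B)\perp\ker B,\qquad \ker S\cap\ker B=\mathbb RJa.\tag{5}
$$

Along (4), the quantity $\ell=\langle\dot x,Ja\rangle+2\omega\langle x,a\rangle$ is constant and $Q=\|\dot x\|^2-\langle Sx,x\rangle$ is nonincreasing. Both the flow and $Q$ descend to the quotient

$$
\mathcal X=\{(x,\dot x):\ell=0\}\big/(\ker S\times\{0\}).
$$

There is no eigenvalue $i\sigma$ with $\sigma$ real and nonzero. Indeed, suppose $(-\sigma^2+i\sigma(2\omega J+B)-S)x=0$. The imaginary part of the Hermitian product with $x$ gives $Bx=0$. Then (5) gives $Jx=0$.

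Zero is not an eigenvalue on $\mathcal X$ either. An eigenvector $(x,v)$ would satisfy $Sv=0$ and $Sx=(2\omega J+B)v$. The product with $v$ gives $Bv=0$, so $v=\beta Ja$ by (5). Then $x\in-\frac{2\beta}{3\omega}a+\ker S$ and $\ell=-\beta\|a\|^2/3$. Hence $\beta=0$, and $(x,v)$ vanishes in $\mathcal X$.

Finally, we use the classical index argument. With at least three bodies there is $z\ne0$ orthogonal to $a$ and $Ja$, and

$$
\langle Sz,z\rangle+\langle SJz,Jz\rangle=2\omega^2\|z\|^2+\sum_{i<j}m_im_j\frac{|z_{ij}|^2}{r_{ij}^3}>0.
$$

So one of the states $(z,0)$ and $(Jz,0)$ has $\ell=0$ and $Q<0$. Its orbit cannot tend to zero in $\mathcal X$. As no eigenvalue on $\mathcal X$ lies on the imaginary axis, one of them has positive real part.

## 4 Finite dissipation

In this section we prove Theorem 2. We fix a solution that is not of type (I). By (2), $E$ converges and

$$
D=\sum_{i<j}\frac{\dot r_{ij}^2}{r_{ij}^3}\quad\text{is integrable on }[0,\infty).
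$$

The Cauchy–Schwarz inequality gives

$$
\left|r_{ij}(t')^{-1/2}-r_{ij}(t)^{-1/2}\right|\le\frac12\left((t'-t)\int_t^{t'}D\right)^{1/2}.\tag{6}
$$

Also, since $2|\dot r|\le1+\dot r^2$,

$$
|F_{ij}|\le C\,(r_{ij}^{-2}+D)\quad\text{wherever } r_{ij}\ge c.\tag{7}
$$

### 4.1 Velocities and distances

We first show that $T$ and $W$ are bounded. The following lemma prevents a shrinking cluster from accelerating the other bodies indefinitely.

**Lemma 1.** *Let $w_i$ be real $C^1$ functions on $[t_0,\infty)$ with $m_i\dot w_i=\sum_{j\ne i}f_{ij}$ and $f_{ij}=-f_{ji}$, and let $\eta>0$. Suppose that $\int_I|f_{ij}|\le\eta$ for every interval $I$ on which $|w_i-w_j|\ge\eta$. Then $|w_i(t)-w_i(t_0)|\le K\eta$, where $K$ depends only on the masses.*

*Proof.* By scaling we take $\eta=1$. Call $A$ *detached* on an interval if $|w_i-w_j|\ge1$ there for all $i\in A$ and $j\notin A$. We find increasing constants $K_n$ such that, if $A$ is detached and $|A|\le n$, each $w_i$ with $i\in A$ stays within $K_n$ of its value at the start of the interval.

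The mass average of these $w_i$ changes by at most $K_1=N^2/\min m_i$. This settles $n=1$.

For $n>1$, let $\Delta=n(2K_{n-1}+2)$. Until the diameter of $\{w_i\}_{i\in A}$ is at least $\Delta$, each $w_i$ changes by at most $2\Delta+K_1$. At the first time it is at least $\Delta$, the set $A$ divides into two parts separated by a gap of at least $2K_{n-1}+2$. While the gap is at least $1$, both parts are detached, so by induction the gap is at least $2$. The parts therefore remain detached, and $K_n=2\Delta+K_1+K_{n-1}$ works.

The set of all bodies is always detached, which proves the lemma. ∎

Let $x_i$ be one Cartesian coordinate of $q_i$, and put $w_i(t)=x_i(t+1)-x_i(t)$. Then $f_{ij}$ is the corresponding coordinate of $\int_t^{t+1}F_{ij}$. Choose $t_0$ with $\int_{t_0}^\infty D\le1/4$. For $t\ge t_0$, if $r_{ij}\le1$ somewhere in $[t,t+1]$, then (6) gives $r_{ij}<2$ throughout, so $|w_i(t)-w_j(t)|<4$.

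Suppose that $|w_i-w_j|\ge4$ on $[t_1,t_2]\subset[t_0,\infty)$. Then $r_{ij}\ge\max(1,|x_i-x_j|)$ on $[t_1,t_2+1]$. The values of $x_i-x_j$ at times $s,s+1,s+2,\dots$ in this interval form a monotone sequence with steps at least $4$. Hence $\sum_kr_{ij}(s+k)^{-2}\le C$. Integrating over $s\in[t_1,t_1+1]$ and using (7), we get $\int_{t_1}^{t_2}|f_{ij}|\le C$. Lemma 1, with $\eta=\max(4,C)$, shows that

$$
q_i(t+1)-q_i(t)\quad\text{is bounded.}\tag{8}
$$

Now suppose that $W_n=W(t_n)\to\infty$, and let $I_n=[t_n,t_n+1]$. By (6), $W=W_n(1+o(1))$ on $I_n$. Along a subsequence, each $r_{ij}$ tends uniformly on $I_n$ to a constant in $[0,\infty]$. Group together the bodies whose distances tend to zero.

By (7), the forces between groups have bounded integrals on $I_n$. Together with (8), this bounds the velocities of their centers of mass. Let $y_i$ be the position of body $i$ relative to the center of its group. Then $y_i\to0$ and $\sum m_i|\dot y_i|^2=2T+O(1)=2W+O(1)$. The function $P=\sum m_iy_i\cdot\dot y_i$ is therefore $o(W_n^{1/2})$.

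On the other hand, with $\sum'$ running over the pairs within groups,

$$
\int_{I_n}\dot P=\int_{I_n}\left[\sum m_i|\dot y_i|^2-{\sum}'m_im_j\left(\frac1{r_{ij}}+\alpha_{ij}\frac{\dot r_{ij}}{r_{ij}^2}\right)\right]+o(1).
$$

Here $\sum' m_im_j/r_{ij}=W+O(1)$, and the friction terms contribute at most $C(\int_{I_n}D)^{1/2}(\int_{I_n}W)^{1/2}=o(W_n^{1/2})$. The right side is thus $W_n(1+o(1))$, a contradiction.

We conclude that **the velocities are bounded and the distances are bounded below**.

### 4.2 Rescaled limits

Let $t_n\to\infty$, $\rho_n\ge1$ and $I_n=[t_n,t_n+\rho_n^{3/2}]$, and assume that

$$
\rho_n^{5/2}\int_{I_n}D\to0.\tag{9}
$$

The functions $\rho_n^{-1}q_i(t_n+\rho_n^{3/2}s)$, for $0\le s\le1$, solve (1) with coefficients $\alpha_{ij}\rho_n^{-3/2}$. For them, the integral of $D$ is the quantity in (9). By (6), along a subsequence their distances tend uniformly to constants $\ell_{ij}\in[0,\infty]$.

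A *class* is an equivalence class of the relation $\ell_{ij}<\infty$. Within a class, we merge the bodies with $\ell_{ij}=0$ into a single point, placed at their center of mass and carrying their total mass.

**Lemma 2.** *If a class has at least two points after merging, their rescaled motion relative to their center of mass converges in $C^1[0,1]$, along a subsequence, to a relative equilibrium.*

*Proof.* Forces within a merged point cancel. The remaining gravitational forces are bounded, and those from other classes tend to zero. The remaining friction forces tend to zero in $L^2$, by (9). The positions are thus bounded, with accelerations bounded in $L^2$, so a subsequence converges in $C^1$. The limit solves Newton's equations and has constant distances, so (C1) applies. ∎

For $\rho_n=1$, condition (9) always holds and no merging occurs. At late times the system is therefore close to a collection of distant relative equilibria and single bodies. It remains to exclude a slow drift from one such collection to another.

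### 4.3 Distant bodies

Fix a proper subset $A$ with at least two bodies, and a number $b>0$. Let

$$
R_A=\min\{r_{ij}:i\in A,\ j\notin A\}.
$$

A distant body rubs against the rotation of $A$, unless it lies near the axis of that rotation. The next lemma uses the fact that it cannot stay on the axis at a nearly constant distance.

**Lemma 3.** *There are $t_*$, $R_*$ and $0<\kappa\le1$ such that, for every $t$ in*

$$
\mathcal T=\{t\ge t_*:\ \operatorname{diam}A\le b,\ R_A\ge R_*\},
$$

*one has $\int_t^{t+R^{3/2}}D\ge\kappa R^{-5/2}$, where $R=R_A(t)$.*

*Proof.* Otherwise there are $t_n\to\infty$ with $\operatorname{diam}A(t_n)\le b$, such that $\rho_n=R_A(t_n)\to\infty$ and (9) holds. We may fix $i\in A$ and $j\notin A$ with $r_{ij}(t_n)=\rho_n$. Choose also $k\in A\setminus\{i\}$. By (6), for large $n$ we have on $I_n$

$$
\operatorname{diam}A\le2b,\qquad R_A\ge\rho_n/2,\qquad r_{ij},r_{kj}\le2\rho_n.
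$$

By Lemma 2, $n_{ij}(t_n+\rho_n^{3/2}s)$ converges uniformly to a unit vector $\nu(s)$ that rotates at a nonzero rate.

By (7), the internal angular momentum of $A$ varies on $I_n$ by $O(\rho_n^{-1/2}+\int_{I_n}D)=o(1)$. Along a subsequence, it tends uniformly to a constant vector $L_\infty$.

Fix $s\in(0,1)$. Among the $\lfloor\rho_n\rfloor$ consecutive unit intervals starting at $t_n+\rho_n^{3/2}s$, there is one, $I_n'$, with $\int_{I_n'}D=o(\rho_n^{-7/2})$. On it, $n_{ij}\to\nu(s)$, and $r_{ij}$ and $r_{kj}$ vary by at most $C(\rho_n^3\int_{I_n'}D)^{1/2}=o(1)$. Since

$$
r_{ij}-r_{kj}=(q_i-q_k)\cdot n_{ij}+O(\rho_n^{-1}),
$$

the function $(q_i-q_k)\cdot\nu(s)$ varies by $o(1)$ on $I_n'$.

Now apply Lemma 2 at scale $1$ on $I_n'$. Along a subsequence, $A$ converges to a relative equilibrium with angular momentum $L_\infty$, so $L_\infty\ne0$. In this limit $q_i-q_k$ rotates in the plane perpendicular to $L_\infty$, while its product with $\nu(s)$ is constant. Hence $\nu(s)$ is parallel to $L_\infty$. This holds for every $s\in(0,1)$, contradicting the rotation of $\nu$. ∎

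We enlarge $R_*$ so that $R_*>\max(4,\Lambda)\,b$.

For $t\in\mathcal T$, let $t'\le t+R^{3/2}$ be the first time at which $\int_t^{t'}D=\kappa R^{-5/2}$. By (6), $R_A\ge4R/9$ on $[t,t']$, so

$$
\int_t^{t'}R_A^{-4}\le CR^{-5/2}=\frac C\kappa\int_t^{t'}D.
$$

We cover the closed set $\mathcal T$ by such intervals, starting each at the first point of $\mathcal T$ at or after the end of the previous one. They cannot accumulate in finite time, because $R_A$ and $D$ are locally bounded. Summing gives

$$
\int_{\mathcal T}R_A^{-4}\,dt<\infty.\tag{10}
$$

### 4.4 The energy of a cluster

The tidal power on $A$ is of order $R_A^{-3}$, which (10) does not control. Its leading part, however, is a time derivative. For $i\in A$ and $j\notin A$, put $\xi_i=q_i-c_A$ and $z_j=c_A-q_j$, and define

$$
\Psi(z,\xi)=\sum_{i\in A}m_i\left(\frac1{|z+\xi_i|}-\frac1{|z|}\right),\qquad H=h_A-\sum_{j\notin A}m_j\Psi(z_j,\xi).
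$$

Since $\sum m_i\xi_i=0$, Taylor's formula gives $\Psi=O(R_A^{-3})$ and $\nabla_z\Psi=O(R_A^{-4})$ on $\mathcal T$. The attraction of $j$ on $i$ is $m_j\nabla_{\xi_i}\Psi$, and therefore

$$
\dot H=O(D)-\sum_{j\notin A}m_j\nabla_z\Psi\cdot\dot z_j-\sum_{i\in A,\,j\notin A}\alpha_{ij}m_im_j\frac{\dot r_{ij}\,(\dot\xi_i\cdot n_{ij})}{r_{ij}^3}.\tag{11}
$$

The first term is the dissipation within $A$, and the second is $O(R_A^{-4})$.

For the third, bounded velocities give $\dot r_{ij}=(\dot z_j+\dot\xi_i)\cdot z_j/|z_j|+O(|z_j|^{-1})$. Subtracting the mass average over $A$, whose total mass is $m_A$, we find

$$
\dot\xi_i\cdot n_{ij}=\dot r_{ij}-\sum_{k\in A}\frac{m_k}{m_A}\dot r_{kj}+O(|z_j|^{-1}).
$$

All the distances $r_{kj}$ with $k\in A$ are comparable to $|z_j|$. The third term of (11) is thus $O(D+R_A^{-5})$. By (10),

$$
\int_{\mathcal T}|\dot H|\,dt<\infty.\tag{12}
$$

When $A$ is the whole system, we set $R_A=\infty$ and $H=E$, and (12) is immediate.

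### 4.5 Final clusters

Suppose that $\liminf r_{ij}<\infty$ for some pair. By Lemma 2 at scale $1$, there are times $t_n\to\infty$ and a set $A$ containing $i$ and $j$ such that $R_A(t_n)\to\infty$ and the internal state of $A$ tends to a relative equilibrium. Let $h<0$ be its energy, and construct $\mathcal T$ with $b=\Lambda\mu/|h|$. By (3), the inequalities defining $\mathcal T$ are strict at $t_n$ for large $n$.

Consider any times $s_n\ge t_n$ with $[t_n,s_n]\subset\mathcal T$, and apply Lemma 2 at scale $1$ along any subsequence of $s_n$. The set $A$ lies in one class. If this class contained another body, the limiting relative equilibrium would have one distance at most $b$ and another at least $R_*>\Lambda b$. This contradicts (C2), so $R_A(s_n)\to\infty$.

Moreover, $H(s_n)-H(t_n)\to0$ by (12), and hence $h_A(s_n)\to h$. Every accumulation point of the internal states at the times $s_n$ is therefore a relative equilibrium of energy $h$. By (3), its diameter is at most $b/2$.

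It follows that, for large $n$, there is no first time after $t_n$ at which $\operatorname{diam}A=b$ or $R_A=R_*$. Thus $\mathcal T$ contains a half-line, and the preceding conclusions hold along every sequence of times tending to infinity. In other words, $R_A\to\infty$ and $A$ approaches its relative equilibria of energy $h$.

Two sets obtained in this way are equal or disjoint. Together with the remaining single bodies, they form the partition of Theorem 2.

Finally, let $w_A$ be one coordinate of $\dot c_A$, and fix $\eta>0$. Suppose that all centers are at least $R$ apart after time $t_0$. The force between two clusters is $O(|c_A-c_{A'}|^{-2})$. On an interval where $|w_A-w_{A'}|\ge\eta$, the corresponding coordinate $x$ of $c_A-c_{A'}$ is monotone. The integral of the magnitude of the force is then at most

$$
\frac C\eta\int_{\mathbb R}\frac{dx}{\max(R,|x|)^2}=\frac{4C}{\eta R}.
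$$

This is less than $\eta$ when $t_0$ is large. Lemma 1, applied to the centers, gives $|w_A(t)-w_A(t_0)|\le K\eta$ for $t\ge t_0$. Since $\eta$ is arbitrary, $\dot c_A$ converges. This completes the proof of Theorem 2.

## 5 Typical motions

### 5.1 Clusters of three or more bodies

We prove Theorem 3 by adapting the usual cone argument for center-stable manifolds.

Fix a partition in which some cluster has at least three bodies. Write a state as $X=(Y,Z)$, where $Y$ collects the internal states and $Z$ the positions and velocities of the centers. Let $\mathcal G$ be the product of one rotation group for each cluster with at least two bodies. It acts isometrically on $Y$ and trivially on $Z$.

Let $p$ be a value of $Y$ at which all these clusters are relative equilibria. Its stabilizer in $\mathcal G$ is trivial. The mutual distances determine a relative equilibrium up to finitely many rotation orbits, and limit sets are connected. Hence every solution considered in Theorem 3 has $Y(t)\to\mathcal Gp$, for some partition and some $p$.

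Let $\phi$ be the time-one map of (1), and $\phi_0$ the time-one map with the forces between clusters removed. The map $\phi_0$ commutes with $\mathcal G$ and sends $p$ to $g_*p$ for some $g_*\in\mathcal G$. The linear map $\mathcal L=g_*^{-1}D\phi_0(p,Z)$ does not depend on $Z$. By Section 3.1, it has an eigenvalue of modulus greater than one.

Write $x=x^u+x^{cs}$ according to the eigenvalues of modulus greater than one and at most one. In an adapted norm, every linear map close enough to $\mathcal L$ preserves the cone

$$
\mathcal C=\{x:|x^{cs}|\le|x^u|\}
$$

and expands $|x^u|$ on it by a fixed factor greater than one. Let $K>1$ bound the norms of these maps.

The $Z$-directions and the tangent space to $\mathcal Gp$ are invariant under $\mathcal L$, with eigenvalues of modulus one. Their sum therefore meets $\mathcal C$ only at zero. So, for small $r>0$,

$$
\operatorname{dist}(p+x_Y,\mathcal Gp)\ge c|x|\qquad\text{for }x\in\mathcal C,\ |x|\le r.\tag{13}
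$$

Let $\mathcal U$ be the set of states with $\operatorname{dist}(Y,\mathcal Gp)<\delta$ whose centers have speeds less than $V$ and mutual distances greater than $R$. Let $\Sigma$ be the set of states whose forward orbit under $\phi$ stays in $\mathcal U$. For fixed $V$, the difference $\phi-\phi_0$ tends to zero in $C^1$ on a uniform neighborhood of $\mathcal U$ as $R\to\infty$.

Take $X,X'\in\Sigma$, with iterates $X_k$ and $X_k'$. Choose $g_k\in\mathcal G$ with $|g_k^{-1}Y_k-p|<\delta$, and put $x_k=g_k^{-1}(X_k'-X_k)$. As long as $|x_k|\le r$,

$$
x_{k+1}=\left(g_{k+1}^{-1}\int_0^1D\phi(X_k+sg_kx_k)\,ds\ g_k\right)x_k.\tag{14}
$$

Both $g_{k+1}p$ and $g_kg_*p$ are close to $Y_{k+1}$. Since the stabilizer is trivial, $g_{k+1}$ is close to $g_kg_*$. The matrix in (14) is therefore as close to $\mathcal L$ as required, provided we choose first $r$ small, then $\delta<cr/(2K)$ small, and then $R$ large. The numbers $r$ and $\delta$ depend only on $p$, while $R$ also depends on $V$.

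Suppose that $x_0\in\mathcal C$ and $0<|x_0|\le r/K$. Then $x_k$ stays in $\mathcal C$ and grows until $r/K<|x_k|\le r$. At that step, (13) gives

$$
\operatorname{dist}(Y_k',\mathcal Gp)\ge cr/K-\delta>\delta,
$$

contradicting $X'\in\Sigma$. Thus each point of $\Sigma$ is the vertex of a small solid cone containing no other point of $\Sigma$. By the Lebesgue density theorem, the Borel set $\Sigma$ is null.

Countably many of the open sets $\{\operatorname{dist}(Y,\mathcal Gp)<\delta(p)\}$ cover all possible $p$, and we may take $V$ to be an integer. Every solution considered in Theorem 3 eventually belongs to one of the resulting sets $\Sigma$. The maps $\phi^k$ are local diffeomorphisms, so the preimages of these sets are null. This proves Theorem 3.

Under (F), the relative equilibria of a given energy have finitely many vectors of mutual distances. The distances within each cluster then converge, by connectedness of the limit set. This gives the first assertion of the Corollary.

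### 5.2 Planar case

The other two assertions follow if we show, without (F), that the distances converge for a planar solution of type (II) with a single cluster. We use the method of Haraux and Jendoubi (1998).

If the limit set contains a collinear relative equilibrium, convergence follows from (C3) and connectedness. Otherwise, take analytic coordinates $x$ on the configuration space modulo rotations, near a non-collinear limit configuration $x_*$. Reduction at fixed $L$ gives

$$
E=\tfrac12\dot x\cdot\Gamma(x)\dot x+V_L(x),\qquad\ddot x=-\Gamma^{-1}\nabla V_L+O(|\dot x|),
$$

where $\Gamma$ is positive definite and $V_L=|L|^2/(2\sum m_i|q_i|^2)-W$. Near $x_*$, the mutual distances determine $x$ infinitesimally, so $\dot E\le-c|\dot x|^2$.

Let $E_\infty=\lim E=V_L(x_*)$, and put

$$
\mathcal E=E-E_\infty+\varepsilon\nabla V_L\cdot\dot x,\qquad\sigma=|\dot x|+|\nabla V_L|.
$$

For small $\varepsilon>0$ we have $\dot{\mathcal E}\le-c\sigma^2$. The Łojasiewicz inequality states that $|V_L-E_\infty|^\theta\le C|\nabla V_L|$ near $x_*$, for some $\theta\in[\frac12,1)$. Hence $|\mathcal E|^\theta\le C\sigma$, and where $\mathcal E\ne0$,

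$$
\frac d{dt}\left(\operatorname{sgn}(\mathcal E)\,|\mathcal E|^{1-\theta}\right)\le-c|\dot x|.
$$

On an interval where $\mathcal E=0$ we have $\dot x=0$.

Since the solution approaches relative equilibria, $\mathcal E$ tends to zero during its visits to this neighborhood. The length traveled during a visit therefore tends to zero with the starting time of the visit. As $x_*$ is a limit point, the solution eventually stays in the neighborhood and converges to $x_*$. This completes the proof of the Corollary.

## 6 Three bodies

For two bodies, and for homographic motions, the energy is bounded below when $L\ne0$. One might expect collapse to be exceptional in general. We show that it is not, for any three masses and $\alpha_{ij}=\alpha$.

Let $\xi=q_1-q_2$ and $z=c_{\{1,2\}}-q_3$, with lengths $\rho$ and $R$. Then $L=\mu_1\,\xi\times\dot\xi+\mu_2\,z\times\dot z$, where $\mu_1$ and $\mu_2$ are the reduced masses. Put $\lambda=|L|/\mu_2$. The dissipative Kepler equation

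$$
\ddot R=\frac{\lambda^2}{R^3}-\frac M{R^2}-\alpha M\frac{\dot R}{R^3}\tag{15}
$$

has a hyperbolic sink at $(R,\dot R)=(\lambda^2/M,0)$. Fix $\lambda_0>0$, and choose a small ellipse $\mathcal N$ around the corresponding sink on whose boundary the vector field points strictly inward.

Consider the initial conditions for which $(R,\dot R)$ is inside $\mathcal N$, $|\lambda-\lambda_0|<\varepsilon$, $E<-1/\varepsilon$, and $r_{12}$ is strictly the smallest distance. They form an open set. It is nonempty, as one sees by taking circular inner and outer orbits with $\rho$ very small.

While $(R,\dot R)\in\mathcal N$, the inequality $W>1/\varepsilon$ makes the smallest distance $O(\varepsilon)$. The other two are $R+O(\varepsilon)$, so the closest pair cannot change. From $T<W$ we get $|\dot\xi|=O(\rho^{-1/2})$. Hence $|z\times\dot z|=\lambda+O(\rho^{1/2})$, and $\dot z$ is bounded.

For $i=1,2$ and $\xi_i=q_i-c_{\{1,2\}}$, we have

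$$
F_{i3}=m_im_3\,\varphi(z+\xi_i,\dot z+\dot\xi_i),\qquad\varphi(x,v)=-\frac x{|x|^3}-\alpha\frac{(x\cdot v)\,x}{|x|^5}.
$$

Replacing $z+\xi_i$ by $z$ causes an error $O(\rho(1+|\dot\xi|))=O(\rho^{1/2})$. Since $\varphi$ is affine in $v$ and $m_1\dot\xi_1+m_2\dot\xi_2=0$, we obtain $\ddot z=M\varphi(z,\dot z)+O(\rho^{1/2})$. Thus $R$ satisfies (15) up to an error $O(\varepsilon^{1/2})$. For small $\varepsilon$, the point $(R,\dot R)$ never leaves $\mathcal N$.

These solutions are bounded and keep $r_{13}/r_{12}>2\Lambda$. By (C2) they cannot be of type (II), so by Theorem 2 they collapse. We have proved the following.

**Theorem 4.** *For any three masses and $\alpha_{ij}=\alpha>0$, there is a nonempty open set of initial conditions with $L\ne0$ for which $r_{12}\to0$ and $E\to-\infty$, while the third body stays close to a circular orbit around the pair.*

## 7 Conclusion

The exponent $d=3$ was singled out by Lazarotto and Ragazzo because it preserves homographic motion. It is also the smallest exponent for which the friction removes all forward singularities.

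For this exponent, every solution either collapses in infinite time or separates into single bodies and clusters approaching relative equilibria. Under the finiteness condition (F), clusters of three or more bodies have probability zero. This establishes, for the model, the scenario suggested by the results of Smale and Moeckel. It also shows that homographic motions are atypical for $N\ge3$: the relative equilibria that capture them attract only a null set, and nonzero angular momentum does not in general prevent collapse.

Three questions remain open. We have not removed (F) from the first assertion of the Corollary. We have not described the individual bodies in a general collapsing solution. Finally, Theorem 1 covers the tidal exponent $d=8$, but the proof of Theorem 2 does not, because the estimate (10) relies on the long range of the friction when $d=3$.
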